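\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}_{s,p}}
\newcommand{\As}{(-\Delta_\Omega)^{s/2}}
\newcommand{\Ls}{(-\Delta)^{s/2}}

\title[Dimension-free fractional Hardy inequalities]{Dimension-free fractional Hardy inequalities\\ and Riesz transforms in mean convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $L^p$ Hardy inequality for the fractional powers $\As$ of the Dirichlet Laplacian, on every open set whose distance function is superharmonic, in the optimal range $0<s<1+1/p$. The constant is explicit and depends neither on the set nor on the dimension. It is sharp when $p\ge 2$ and $s\,p\ge 1$, and within a factor $9/10$ of the sharp one otherwise. We then show that on convex sets the $L^p$ norms of $\As u$ and $\Ls u$ are equivalent, with constants depending only on $s$ and $p$. In particular, the Dirichlet Riesz transform is bounded on $L^p$ for every $1<p<\infty$, by a constant depending only on $p$. The proofs rest on a sharp reverse H\"older inequality for the exit time of Brownian motion.
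\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{A brief look at Hardy inequalities in convex sets}
For a nonempty open set $\Omega\subsetneq\R^N$, let $d_\Omega(x)=\mathrm{dist}(x,\R^N\setminus\Omega)$. The set is called {\it weakly mean convex} if
\begin{equation}\label{wmc}
-\Delta d_\Omega\ge 0\qquad\mbox{in }\Omega,\mbox{ in the sense of distributions}.
\end{equation}
Convex sets have this property. For sets of class $C^2$, it amounts to nonnegative mean curvature of the boundary, see \cite{LLL}. Condition \eqref{wmc} alone gives the Hardy inequality
\begin{equation}\label{local}
\left(\frac{p-1}{p}\right)^p\int_\Omega\frac{|u|^p}{d_\Omega^p}\,dx\le\int_\Omega|\nabla u|^p\,dx,\qquad u\in C_0^\infty(\Omega),
\end{equation}
see \cite{BFT}. The constant is that of the half-line, whatever the set and the dimension.

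Brasco and Cinti \cite{BC} carried the proof of \eqref{local} over to the Gagliardo seminorm of order $(s,p)$, for convex sets. Their constant is independent of the set and has the right behaviour for $s$ near $0$ and $1$. They also noticed that it necessarily depends on $N$. Its optimal value was later found in \cite{BBZ}, when $s\,p\ge1$ or $p=2$.

The other classical way of measuring $s$ derivatives in $L^p$ is by a power of the Laplacian. For $p\ne2$ it leads to different spaces. There are two operators to consider: the Fourier multiplier $\Ls$ on $\R^N$, and the power $\As$ of the Dirichlet Laplacian of $\Omega$. Neither involves a dimensional normalization. Thus one can ask for a counterpart of \eqref{local} with the constant of the half-line, and one can ask whether the two operators define the same norm, uniformly in $\Omega$ and $N$. For $s=1$, the second question is whether Stein's dimension-free bound for the Riesz transform \cite{St2} survives a Dirichlet condition.

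\subsection{Main results}
For $1<p<\infty$ and $0<s<1+1/p$, we set
\begin{equation}\label{H}
\Hc=\frac{\Gamma\big(1+s-\frac1p\big)}{\Gamma\big(1-\frac1p\big)}\;
\frac{\cos\big(\frac\pi2\,(s-\frac1p)\big)}{\cos\big(\frac{\pi}{2p}\big)}.
\end{equation}
In the next statements $\Omega$ need not be bounded, connected or regular.

\begin{teo}[Hardy inequality]\label{teo:hardy}
Let $1<p<\infty$ and $0<s<1+1/p$. Let $\Omega\subsetneq\R^N$ be a weakly mean convex open set. If $p\ge2$ and $s\,p\ge1$, then
\begin{equation}\label{hardy}
\Hc\,\left\|\frac{u}{d_\Omega^{s}}\right\|_{L^p(\Omega)}\le\big\|\As u\big\|_{L^p(\Omega)},\qquad\mbox{for every }u\in C_0^\infty(\Omega).
\end{equation}
For the remaining values of $s$ and $p$, inequality \eqref{hardy} holds with $\frac{9}{10}\,\Hc$ in place of $\Hc$. In every case, and for every such $\Omega$, it fails with any constant larger than $\Hc$.
\end{teo}

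\begin{teo}[Equivalence of the two fractional Laplacians]\label{teo:equiv}
For every $1<p<\infty$ there is a constant $C$, depending only on $p$, with the following property. If $\Omega\subsetneq\R^N$ is a weakly mean convex open set and $u\in C_0^\infty(\Omega)$, then
\begin{align}
\big\|\Ls u\big\|_{L^p(\R^N)}&\le\frac{C}{1+\frac1p-s}\,\big\|\As u\big\|_{L^p(\Omega)},&&\mbox{for }0<s<1+\frac1p,\label{upper}\\
\big\|\As u\big\|_{L^p(\Omega)}&\le\frac{C}{s-\frac1p}\,\big\|\Ls u\big\|_{L^p(\R^N)},&&\mbox{for }\frac1p<s<2.\label{lower}
\end{align}
If $\Omega$ is convex, then
\begin{equation}\label{lowerconvex}
\big\|\As u\big\|_{L^p(\Omega)}\le C\,\big\|\Ls u\big\|_{L^p(\R^N)},\qquad\mbox{for every }0<s<2.
\end{equation}
\end{teo}

The value $s=1$ is admissible for every $p$. Hence the Riesz transform $\nabla(-\Delta_\Omega)^{-1/2}$ is bounded on $L^p(\Omega)$ for all $1<p<\infty$, by a constant depending only on $p$, see Corollary \ref{coro:riesz}.

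\begin{oss}[The constant]
We have
\[
\lim_{s\searrow0}\Hc=1\qquad\mbox{and}\qquad\mathcal{H}_{1,p}=\frac{p-1}{p}\,\tan\frac{\pi}{2p}.
\]
For $s=1$ and $p=2$ we recover \eqref{local}. When $p<2$ or $s\,p<1$, we only locate the sharp constant between $\frac9{10}\,\Hc$ and $\Hc$. We do not know whether it always equals $\Hc$. For the Gagliardo seminorm, the analogous equality can fail on convex sets when $s\,p<1$, see \cite{BSZ}.
\end{oss}

\begin{oss}[The range of $s$]
Inequalities \eqref{hardy} and \eqref{upper} extend to the whole domain of $\As$ in $L^p$, by Lemma \ref{lm:density}. The first eigenfunction of a ball, which vanishes linearly at the boundary, shows that this is false for $s\ge1+1/p$.

Without convexity, the restriction $s>1/p$ in \eqref{lower} is also needed. The set $\Omega=\R\setminus\mathbb{Z}$ satisfies \eqref{wmc}. For $s\,p\le1$ points have zero capacity, so $C_0^\infty(\Omega)$ is dense in the Bessel potential space $H^{s,p}(\R)$. An estimate like \eqref{lowerconvex}, together with Theorem \ref{teo:hardy}, would give $\|u\|_{L^p}\le C\,\|\Ls u\|_{L^p}$ on the whole line. Scaling rules this out.
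\end{oss}

\subsection{Method of proof}
The proofs in \cite{BC,BBZ} use powers of $d_\Omega$ as supersolutions. For $p\neq 2$, inequality \eqref{hardy} calls for a pair of supersolutions. On the half-line, at least one of them is a {\it negative} power of the distance, and for negative powers \eqref{wmc} has the wrong sign.

We replace the powers of $d_\Omega$ by the moments of the exit time $\tau$ of Brownian motion from $\Omega$. For $\gamma<1$, $\gamma\neq0$, we define $\rho_\gamma(x)$ by
\[
\E_x\big[\tau^{\gamma/2}\big]=a_\gamma\,\rho_\gamma(x)^\gamma,
\]
where $a_\gamma$ is chosen so that $\rho_\gamma=d_\Omega$ in a half-space. The operator $(-\Delta_\Omega)^{-s/2}$ acts on the functions $\rho_\gamma^\gamma$ exactly as it acts on powers in the half-line. The difficulty is then to compare different moments without losing a constant. We show that under \eqref{wmc}
\begin{equation}\label{introrh}
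\gamma\mapsto\rho_\gamma(x)\quad\mbox{is nonincreasing}.
\end{equation}
This is a reverse H\"older inequality for $\tau$, with equality in half-spaces. To obtain it, we introduce the {\it caloric distance} $w(x,t)$: it is the distance from a flat wall at which the probability of surviving up to time $t$ is the same as at $x\in\Omega$. We prove that $w$ is $1$-Lipschitz in $x$ and nonincreasing in $t$.

A Schur test then gives Theorem \ref{teo:hardy} in a stronger form, with $d_\Omega$ replaced by
\begin{equation}\label{delta}
\delta_\Omega(x):=\rho_{-2}(x)=\left(\frac12\,\E_x\Big[\frac1\tau\Big]\right)^{-1/2}\le d_\Omega(x).
\end{equation}
In high dimension the gain is large. At the center of the unit ball $\E_x[\tau]=1/(2N)$, so $\delta_\Omega\le N^{-1/2}$ there. We need this gain for Theorem \ref{teo:equiv}. Following the scheme of Killip, Visan and Zhang \cite{KVZ}, we control the difference of the two operators by a Hardy term, and we can do so uniformly in $N$ with the weight $\delta_\Omega^{-s}$. Stein's maximal theorem takes the place of pointwise heat kernel bounds.

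Several devices are borrowed. Composing a solution of the heat equation with the inverse of a one-dimensional profile is familiar from Gaussian isoperimetry \cite{BL}, and is used for the Dirichlet problem in \cite{IST}. The Lipschitz bound comes from doubling the variables, as in \cite{AC}. The passage from monotonicity to moments is the single crossing argument used in \cite{LO}. At the center of a symmetric convex set, the monotonicity of $w$ is in fact a consequence of the S-inequality of \cite{LO}.

\begin{oss}[Relation to earlier work]
For the punctured space, the sharp $L^p$ Hardy inequality for $\Ls$ is due to Herbst \cite{He}. The closest result to Theorem \ref{teo:hardy} is by Filippas, Moschini and Tertikas \cite[Theorem 1.3]{FMT}. They proved \eqref{hardy} for $p=2$ and $1/2\le s<1$, on bounded weakly mean convex domains. Their proof uses the Caffarelli--Silvestre extension and is tied to $p=2$. For sharp inequalities with Gagliardo seminorms on convex sets, see \cite{LS,BBZ}.

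With constants depending on the set and on the dimension, equivalences as in Theorem \ref{teo:equiv} are classical for smooth bounded domains. They are proved in \cite{KVZ} outside a convex obstacle and in \cite{BM} for half-spaces. On bounded convex domains, the corresponding estimates for the Dirichlet problem are due to Fromm \cite{Fr}. On general Lipschitz domains they fail for large $p$, see \cite{JK}.

Dimension-free bounds for Riesz transforms, for all $1<p<\infty$, were proved by Stein \cite{St2} in $\R^N$ and by Bakry \cite{Ba} on complete manifolds with nonnegative Ricci curvature. For $1<p\le2$, such bounds are now known to need no geometric assumption, see \cite{CJLL,Ou}. Thus the new content of Corollary \ref{coro:riesz} is the bound for $p>2$, together with its dual. For smooth sets and $s=1$, Bakry's method should also apply, with suitable boundary conditions on $1$-forms, but we have not found this in the literature.
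\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:prel} fixes the notation and collects the tools. Section \ref{sec:mono} studies the caloric distance and proves \eqref{introrh}. Theorems \ref{teo:hardy} and \ref{teo:equiv} are proved in Sections \ref{sec:hardy} and \ref{sec:equiv}. Section \ref{sec:cons} gives applications. The Appendix contains two computations with the Gamma function.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
Functions on $\Omega$ are extended by zero. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$ and set $p'=p/(p-1)$. Let $(X_t)$ be the Brownian motion with generator $\Delta$, starting from $x$ under $\Prob_x$, and let $\tau=\inf\{t\ge0:X_t\notin\Omega\}$. We put
\[
P_tf(x)=\E_x[f(X_t)],\qquad Q_tf(x)=\E_x[f(X_t)\,;\,\tau>t],\qquad S(x,t)=\Prob_x(\tau>t).
\]
For every open set we have $Q_t=e^{t\Delta_\Omega}$, and $Q_t$ has a symmetric kernel, lying between $0$ and the kernel of $P_t$. The function $S$ is a positive smooth solution of the heat equation in $\Omega\times(0,\infty)$. We refer to \cite{CZ,FOT} for these facts.

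The one-dimensional profile is
\[
\Psi(z)=\frac1{\sqrt\pi}\int_0^ze^{-r^2/4}\,dr,\qquad\mbox{so that}\quad\Psi''(z)=-\frac z2\,\Psi'(z).
\]
In a half-space, at distance $r$ from the boundary, we have $S=\Psi(r/\sqrt t)$. Consequently, there $\E_x[\tau^{\gamma/2}]=a_\gamma\,r^\gamma$ for $\gamma<1$, where
\begin{equation}\label{a}
a_\gamma=\int_0^\infty z^{-\gamma}\,\Psi'(z)\,dz=\frac{2^{-\gamma}}{\sqrt\pi}\,\Gamma\Big(\frac{1-\gamma}2\Big).
\end{equation}
We also set
\begin{equation}\label{kappa}
\kappa(\gamma)=\frac{\Gamma(1+\gamma/2)}{a_\gamma},\qquad-2<\gamma<1.
\end{equation}

\subsection{Functional analytic facts}
We will work in the class
\[
\mathcal{C}(\Omega)=\big\{u\in W_0^{1,2}(\Omega)\,:\,u,\ \Delta u\in L^1(\Omega)\cap L^\infty(\Omega)\big\}\supset C_0^\infty(\Omega).
\]
For $u\in\mathcal{C}(\Omega)$ and $0<s<2$, the spectral theorem gives
\begin{equation}\label{bala}
\As u=c_s\int_0^\infty(u-Q_tu)\,\frac{dt}{t^{1+s/2}},\qquad c_s=\frac{s/2}{\Gamma(1-s/2)}.
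\end{equation}
Since $\|u-Q_tu\|_q\le\min\{2\,\|u\|_q,\ t\,\|\Delta u\|_{L^q(\Omega)}\}$, we get
\begin{equation}\label{interp}
\|\As u\|_q\le C(s)\,\|u\|_q^{1-s/2}\,\|\Delta u\|_{L^q(\Omega)}^{s/2},\qquad1\le q\le\infty.
\end{equation}
The class $\mathcal{C}(\Omega)$ is dense in $L^p(\Omega)$ and invariant under $Q_t$. It is therefore a core for $-\Delta_\Omega$ in $L^p(\Omega)$, and so also for $\As$, see \cite{MS}.

The inverse of $\As$ and a truncated version of it are
\[
I_sf=\frac1{\Gamma(s/2)}\int_0^\infty t^{\frac s2-1}\,Q_tf\,dt,\qquad I_{s,T}f=\int_0^\infty k_T(t)\,Q_tf\,dt,
\]
where $T>0$ and
\[
k_T(t)=\frac{t^{\frac s2-1}-(t-T)^{\frac s2-1}\,1_{\{t>T\}}}{\Gamma(s/2)}.
\]
This kernel satisfies
\begin{equation}\label{kT}
\int_0^\infty|k_T|\,dt=\frac{2\,T^{s/2}}{\Gamma(1+s/2)}\le3\,T^{s/2},\qquad\int_0^\infty k_T(t)\,e^{-\lambda t}\,dt=\frac{1-e^{-\lambda T}}{\lambda^{s/2}}.
\end{equation}
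Hence $I_{s,T}$ maps $\mathcal{C}(\Omega)$ into itself, and
\begin{equation}\label{inverse}
\As I_{s,T}\,u=I_{s,T}\,\As u=u-Q_Tu,\qquad u\in\mathcal{C}(\Omega).
\end{equation}
As $T\to\infty$, we have $\|Q_Tu\|_q\le\|P_T|u|\|_q\to0$ for every $1<q\le\infty$.

We will quote three known inequalities. Their constants do not depend on $N$.
\begin{itemize}
\item {\it The maximal theorem} \cite[Chapter III]{St1}. Let $\mathcal{M}_rf=\sup_{t>0}(P_t|f|^r)^{1/r}$. Then
\begin{equation}\label{maximal}
\|\mathcal{M}_rf\|_q\le C(q,r)\,\|f\|_q,\qquad1\le r<q<\infty.
\end{equation}
\item {\it The Gaussian Poincar\'e inequality in $L^1$} \cite[Chapter 2]{Pi}. If $X_T'$ is an independent copy of $X_T$ and $h$ is smooth with bounded gradient, then
\begin{equation}\label{pisier}
\E_x|h(X_T)-h(X_T')|\le\sqrt{\pi\,T}\;P_T|\nabla h|(x).
\end{equation}
\item {\it Stein's bound for the Riesz transform} \cite{St2}. For $1<p<\infty$ and $u\in C_0^\infty(\R^N)$,
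\begin{equation}\label{stein}
C(p)^{-1}\,\|(-\Delta)^{1/2}u\|_p\le\|\nabla u\|_p\le C(p)\,\|(-\Delta)^{1/2}u\|_p.
\end{equation}
\end{itemize}

\subsection{A first estimate for the survival probability}

\begin{lm}\label{lm:first}
Let $\Omega$ be weakly mean convex. Then $S<1$, and the caloric distance
\[
w(x,t):=\sqrt t\;\Psi^{-1}(S(x,t)),\qquad x\in\Omega,\ t>0,
\]
is smooth and positive. For every $0<\eta<1$ there is $M=M(N,\eta)$ such that
\begin{equation}\label{twosided}
\eta\,d_\Omega(x)-2\,\sqrt{t\,\log M}\le w(x,t)\le d_\Omega(x).
\end{equation}
\end{lm}

\begin{proof}
Let $F=\Psi(d_\Omega/\sqrt t)$. We use $|\nabla d_\Omega|=1$ almost everywhere and \eqref{wmc}. For every nonnegative $\varphi\in C_0^\infty(\Omega)$, they give
\[
\int_\Omega\big(\partial_tF\,\varphi+\langle\nabla F,\nabla\varphi\rangle\big)\,dx=\frac1{\sqrt t}\int_\Omega\Big\langle\nabla d_\Omega,\nabla\Big(\Psi'\Big(\frac{d_\Omega}{\sqrt t}\Big)\,\varphi\Big)\Big\rangle\,dx\ge0.
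\]
Take an increasing exhaustion of $\Omega$ by smooth open sets $\Omega_k\Subset\Omega$, with survival probabilities $S_k$. On $\overline{\Omega_k}\times[0,\infty)$ the function $F$ is a nonnegative Lipschitz supersolution of the heat equation, equal to $1$ at $t=0$. By comparison $S_k\le F$. Since $S_k\nearrow S$, we get $S\le F<1$, which is the upper bound.

For the lower bound, choose unit vectors $e_1,\dots,e_M$ with $\max_j\langle z,e_j\rangle\ge\eta\,|z|$ for all $z\in\R^N$. A path from $x$ which leaves $\Omega$ must leave one of the half-spaces $\{y:\langle y-x,e_j\rangle<\eta\,d_\Omega(x)\}$. Thus
\[
1-S(x,t)\le M\,\Big(1-\Psi\big(\eta\,d_\Omega(x)/\sqrt t\big)\Big).
\]
We now use $1-\Psi(z+h)\le e^{-h^2/4}\,(1-\Psi(z))$, valid for $z,h\ge0$, with $h=2\sqrt{\log M}$ and $z=\eta\,d_\Omega(x)/\sqrt t-h$. If this $z$ is negative, there is nothing to prove.
\end{proof}

\begin{lm}\label{lm:inverse}
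Let $\Omega$ be weakly mean convex and $0<s<2$. If $f\in L^1(\Omega)\cap L^\infty(\Omega)$, then $I_{s,T}f\to I_sf$ pointwise as $T\to\infty$. In particular,
\[
u=I_s\,\As u,\qquad\mbox{for every }u\in\mathcal{C}(\Omega).
\]
\end{lm}

\begin{proof}
By Lemma \ref{lm:first},
\[
|Q_tf(x)|\le S(x,t/2)\,\|Q_{t/2}f\|_\infty\le C\,d_\Omega(x)\,t^{-\frac{N+1}2}\,\|f\|_1.
\]
As $s<N+1$, the integral $I_sf(x)$ converges absolutely, and
\[
I_sf(x)-I_{s,T}f(x)=\frac1{\Gamma(s/2)}\int_0^\infty t^{\frac s2-1}\,Q_{t+T}f(x)\,dt=O\big(T^{\frac{s-N-1}2}\big).
\]
The last assertion follows by letting $T\to\infty$ in \eqref{inverse}.
\end{proof}

\section{Monotonicity of the caloric distance}\label{sec:mono}

For every smooth function $v(x,t)$, the equation of $\Psi$ gives
\begin{equation}\label{chain}
(\partial_t-\Delta)\,\Psi\Big(\frac v{\sqrt t}\Big)=\frac1{\sqrt t}\,\Psi'\Big(\frac v{\sqrt t}\Big)\,\Big[\partial_tv-\Delta v-\frac v{2\,t}\,\big(1-|\nabla v|^2\big)\Big].
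\end{equation}
In particular, the caloric distance solves
\begin{equation}\label{pde}
\partial_tw=\Delta w+\frac w{2\,t}\,\big(1-|\nabla w|^2\big)\qquad\mbox{in }\Omega\times(0,\infty).
\end{equation}

\begin{prop}\label{prop:mono}
Let $\Omega$ be weakly mean convex. Then in $\Omega\times(0,\infty)$ we have
\[
|\nabla w|\le1,\qquad\partial_tw\le0,\qquad\Delta w\le0.
\]
\end{prop}

\begin{proof}
The third inequality follows from the other two and \eqref{pde}.
\vskip.2cm\noindent
{\bf Case 1: bounded sets.} By \eqref{twosided}, $w$ extends continuously to $\overline\Omega\times[0,\infty)$, with $w=0$ on $\partial\Omega$ and $w(\cdot,0)=d_\Omega$. Fix $\varepsilon,T>0$, and suppose that
\[
w(x,t)-w(y,t)-|x-y|-\varepsilon\,t
\]
has a positive maximum on $\overline\Omega\times\overline\Omega\times[0,T]$, attained at $(x,y,t)$. Then $x\in\Omega$ and $x\ne y$. We have $t>0$ because $d_\Omega$ is $1$-Lipschitz. We also have $y\in\Omega$, since otherwise $w(x,t)\le d_\Omega(x)\le|x-y|$.

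The first order conditions give
\[
|\nabla w(x,t)|=|\nabla w(y,t)|=1,\qquad\partial_tw(x,t)-\partial_tw(y,t)\ge\varepsilon.
\]
Translating $x$ and $y$ by the same vector does not change $|x-y|$, so $\Delta w(x,t)\le\Delta w(y,t)$. But \eqref{pde} reduces to $\partial_tw=\Delta w$ at both points, and we have a contradiction. Letting $\varepsilon\to0$, we obtain $|\nabla w|\le1$.

Now fix $h>0$ and set $\widetilde S(x,t)=\Psi\big(w(x,t+h)/\sqrt t\big)$. By \eqref{pde}, the square bracket in \eqref{chain} for $v(x,t)=w(x,t+h)$ equals
\[
\frac v2\,\Big(\frac1{t+h}-\frac1t\Big)\,\big(1-|\nabla v|^2\big)\le0.
\]
Thus, for every $t_0>0$, the function $\widetilde S(x,t+t_0)-S(x,t)$ is a subsolution of the heat equation. Its upper limit is nonpositive at every point of the parabolic boundary. Indeed, it is bounded above by $\Psi(d_\Omega/\sqrt{t_0})$, which vanishes on $\partial\Omega$, while $S\to1$ locally uniformly in $\Omega$ as $t\to0$. By the maximum principle it is nonpositive. Letting $t_0\to0$, we get $\widetilde S\le S$, that is, $w(x,t+h)\le w(x,t)$.
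\vskip.2cm\noindent
{\bf Case 2: general sets.} Let $\Omega_R=\Omega\cap B_R(0)$. Its distance function is $\min\{d_\Omega,\,R-|x|\}$, which is superharmonic. The survival probabilities of $\Omega_R$ increase to $S$ as $R\to\infty$. So their caloric distances converge pointwise to $w$, and both the Lipschitz bound and the monotonicity pass to the limit.
\end{proof}

\begin{oss}
In Case 1 we used \eqref{wmc} only through the bound $S\le\Psi(d_\Omega/\sqrt t)$. The conclusion shows that $d_\Omega$ is a uniform limit of superharmonic functions. For bounded open sets, this bound is therefore equivalent to weak mean convexity.
\end{oss}

By \eqref{twosided}, the moments $\E_x[\tau^{\gamma/2}]$ are finite and positive for all $\gamma<1$. We set
\[
m_\gamma(x)=\frac{\E_x[\tau^{\gamma/2}]}{a_\gamma},\qquad\mbox{and}\qquad\rho_\gamma=m_\gamma^{1/\gamma}\quad\mbox{for }\gamma\ne0.
\]

\begin{prop}[Reverse H\"older inequality for the exit time]\label{prop:rh}
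Let $\Omega$ be weakly mean convex, and let $\gamma_1<\gamma_2<1$ be nonzero. Then
\begin{equation}\label{rh}
\rho_{\gamma_2}\le\rho_{\gamma_1}\le d_\Omega\qquad\mbox{in }\Omega.
\end{equation}
If moreover $\gamma_2<0$, then
\begin{equation}\label{holder}
\rho_{\gamma_1}\le\exp\Big(\frac{\pi^2}{16}\,(\gamma_2-\gamma_1)\Big)\,\rho_{\gamma_2}.
\end{equation}
\end{prop}

\begin{proof}
Fix $x\in\Omega$. For $r>0$, let $D_r(t)=S(x,t)-\Psi(r/\sqrt t)$. This has the sign of $w(x,t)-r$. For either sign of $\gamma$, the layer cake formula gives
\begin{equation}\label{cake}
2\,a_\gamma\,\frac{\rho_\gamma(x)^\gamma-r^\gamma}{\gamma}=\int_0^\infty t^{\frac\gamma2-1}\,D_r(t)\,dt.
\end{equation}
The left-hand side has the sign of $\rho_\gamma(x)-r$. For $r=d_\Omega(x)$ we have $D_r\le0$, so $\rho_\gamma\le d_\Omega$.

Next take $r=\rho_{\gamma_2}(x)$. The integral in \eqref{cake} vanishes for $\gamma=\gamma_2$, so $D_r(t_0)=0$ for some $t_0>0$. By Proposition \ref{prop:mono}, we have $D_r\ge0$ on $(0,t_0)$ and $D_r\le0$ on $(t_0,\infty)$. Therefore
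\[
\int_0^\infty t^{\frac{\gamma_1}2-1}\,D_r\,dt=\int_0^\infty t^{\frac{\gamma_2}2-1}\,\Big(t^{\frac{\gamma_1-\gamma_2}2}-t_0^{\frac{\gamma_1-\gamma_2}2}\Big)\,D_r\,dt\ge0,
\]
and so $\rho_{\gamma_1}(x)\ge r$. This proves \eqref{rh}.

Finally, Jensen's inequality gives $a_{\gamma_1}^{1/\gamma_1}\rho_{\gamma_1}\le a_{\gamma_2}^{1/\gamma_2}\rho_{\gamma_2}$. Together with Lemma \ref{lm:A2}, this is \eqref{holder}.
\end{proof}

\begin{lm}\label{lm:powers}
Let $\Omega$ be weakly mean convex, $0<s<2$ and $-2<\gamma<1-s$. Then
\[
I_s\,m_\gamma=\frac{\kappa(\gamma)}{\kappa(\gamma+s)}\,m_{\gamma+s}.
\]
\end{lm}

\begin{proof}
The Markov property gives $a_\gamma\,Q_tm_\gamma(x)=\E_x[(\tau-t)^{\gamma/2}\,;\,\tau>t]$. By Tonelli's theorem,
\[
a_\gamma\,I_sm_\gamma(x)=\frac1{\Gamma(s/2)}\,\E_x\int_0^\tau t^{\frac s2-1}\,(\tau-t)^{\frac\gamma2}\,dt=\frac{\Gamma(1+\frac\gamma2)}{\Gamma(1+\frac{\gamma+s}2)}\,\E_x\big[\tau^{\frac{\gamma+s}2}\big].
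\]
It remains to recall \eqref{kappa}.
\end{proof}

\section{Proof of Theorem \ref{teo:hardy}}\label{sec:hardy}

Let $\delta_\Omega=\rho_{-2}$. Since $a_{-2}=2$, this agrees with \eqref{delta}. We first prove
\begin{equation}\label{strong}
\theta\,\Hc\,\left\|\frac u{\delta_\Omega^s}\right\|_{L^p(\Omega)}\le\|\As u\|_p,\qquad\mbox{for every }u\in\mathcal{C}(\Omega),
\end{equation}
where $\theta=1$ if $p\ge2$ and $s\,p\ge1$, and $\theta>9/10$ in all cases. As $\delta_\Omega\le d_\Omega$, this contains the inequalities of the theorem. We then show that $\Hc$ cannot be increased. Throughout the section,
\[
\sigma=s-\frac1p\in(-1,1).
\]

\subsection{Proof of inequality \eqref{strong}}
By Lemmas \ref{lm:powers} and \ref{lm:A1}, we have the two identities
\begin{equation}\label{pair}
I_s\,m_{-1/p}=\frac{m_\sigma}{\Hc},\qquad I_s\,m_{-1-\sigma}=\frac{m_{-1/p'}}{\Hc}.
\end{equation}
Let $f=|\As u|$. Lemma \ref{lm:inverse} gives $|u|\le I_sf$. By H\"older's inequality and the first identity,
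\[
|u|^p\le\big(I_s\,m_{-1/p}\big)^{p-1}\,I_s\big(f^p\,m_{-1/p}^{1-p}\big)=\Big(\frac{m_\sigma}{\Hc}\Big)^{p-1}\,I_s\big(f^p\,m_{-1/p}^{1-p}\big).
\]
We multiply by $m_{-1-\sigma}\,m_\sigma^{1-p}$ and integrate. The symmetry of $I_s$ and the second identity yield
\begin{equation}\label{schur}
\Hc^p\int_\Omega W\,|u|^p\,dx\le\int_\Omega V\,f^p\,dx,
\end{equation}
where
\[
W=\frac{m_{-1-\sigma}}{m_\sigma^{p-1}},\qquad V=\frac{m_{-1/p'}}{m_{-1/p}^{p-1}}=\left(\frac{\rho_{-1/p}}{\rho_{-1/p'}}\right)^{1/p'}.
\]
It remains to estimate these weights by Proposition \ref{prop:rh}.

If $p\ge2$, then $-1/p\ge-1/p'$, and \eqref{rh} gives $V\le1$. If $p<2$ we use \eqref{holder}. In both cases
\[
V\le\exp\left(\frac{\pi^2}{16\,p'}\,\Big(\frac2p-1\Big)_+\right).
\]

The indices $\sigma$ and $-1-\sigma$ are larger than $-2$. If $\sigma\ge0$, then \eqref{rh} gives $m_\sigma\le\delta_\Omega^\sigma$ and $m_{-1-\sigma}\ge\delta_\Omega^{-1-\sigma}$. Since $1+\sigma\,p=s\,p$, we get $W\ge\delta_\Omega^{-s\,p}$. If $\sigma=-y<0$, then
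\[
W=\rho_{y-1}^{-s\,p}\,\left(\frac{\rho_{-y}}{\rho_{y-1}}\right)^{y\,(p-1)}\ge\delta_\Omega^{-s\,p}\,\exp\left(-\frac{\pi^2}{16}\,(p-1)\,y\,(1-2\,y)_+\right).
\]
Here we bounded the quotient by \eqref{rh} for $y\ge1/2$, and by \eqref{holder} for $y<1/2$.

Inserting these estimates in \eqref{schur}, we obtain \eqref{strong} with $\theta=e^{-\pi^2\ell/16}$, where
\[
\ell=\frac1{p\,p'}\,\Big(\frac2p-1\Big)_++\frac1{p'}\,y\,(1-2\,y)_+,\qquad y=\Big(\frac1p-s\Big)_+.
\]
We have $\ell=0$ if $p\ge2$ and $s\,p\ge1$. In general, $\ell\le1/8$ for $p\ge2$, and $\ell\le1/(6\sqrt3)+1/16$ for $p<2$. Hence $\ell<1/6$ and $\theta>e^{-\pi^2/96}>9/10$.

\subsection{Sharpness of the constant}
We need to pass from $C_0^\infty(\Omega)$ to $\mathcal{C}(\Omega)$.

\begin{lm}\label{lm:density}
Let $\Omega$ be weakly mean convex, $1<p<\infty$ and $0<s<1+1/p$. Then $C_0^\infty(\Omega)$ is dense in $\mathcal{C}(\Omega)$ for the norm $\|u\|_p+\|\As u\|_p$.
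\end{lm}

\begin{proof}
Let $u\in\mathcal{C}(\Omega)$ and fix $s<s_1<1+1/p$. In this proof the constants may depend on everything except $\varepsilon\in(0,1)$. By \eqref{strong} with exponent $s_1$,
\begin{equation}\label{layer}
\|u\|_{L^p(\{d_\Omega\le4\varepsilon\})}\le C\,\varepsilon^{s_1}.
\end{equation}
Let $\phi$ be a radial mollifier supported in $B_1(0)$. By Newton's theorem, there is $G\in L^1(\R^N)$, supported in the closed unit ball, whose Laplacian is $\phi$ minus the Dirac mass at the origin. Denote by $\phi_\varepsilon$ and $G_\varepsilon$ the rescalings preserving the $L^1$ norm, and set
\[
u_\varepsilon=\phi_\varepsilon*\big(u\,1_{\{d_\Omega>2\varepsilon\}}\big).
\]
On $\{d_\Omega>3\varepsilon\}$ we have $u_\varepsilon-u=\varepsilon^2\,G_\varepsilon*\Delta u$ and $\Delta u_\varepsilon=\phi_\varepsilon*\Delta u$. On the rest of $\Omega$, the function $u_\varepsilon$ only involves values of $u$ in $\{d_\Omega\le4\varepsilon\}$. By \eqref{layer} and Young's inequality,
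\[
\|u_\varepsilon-u\|_p\le C\,\varepsilon^{s_1},\qquad\|\Delta(u_\varepsilon-u)\|_{L^p(\Omega)}\le C\,\varepsilon^{s_1-2}.
\]
The function $u_\varepsilon$ is supported in $\{d_\Omega\ge\varepsilon\}$ and has all its derivatives in $L^1\cap L^\infty$. So it belongs to $\mathcal{C}(\Omega)$, and \eqref{interp} gives $\|\As(u_\varepsilon-u)\|_p\le C\,\varepsilon^{s_1-s}\to0$. Finally, a cut-off at infinity approximates $u_\varepsilon$ in $W^{2,p}$ by functions of $C_0^\infty(\Omega)$, and we use \eqref{interp} again.
\end{proof}

Suppose that \eqref{hardy} holds on $\Omega$ with some constant $H>0$. We show that $H\le\Hc$. By Lemma \ref{lm:density} and Fatou's lemma, the inequality holds on $\mathcal{C}(\Omega)$. We apply it to $I_{s,T}f$ and let $T\to\infty$. By \eqref{inverse} and Lemma \ref{lm:inverse}, we get
\begin{equation}\label{dualform}
H\,\|d_\Omega^{-s}\,I_sf\|_{L^p(\Omega)}\le\|f\|_p,\qquad\mbox{for every nonnegative }f\in C_0^\infty(\Omega).
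\end{equation}
\vskip.2cm\noindent
{\bf Step 1: from $\Omega$ to a half-space.} Take a point of $\Omega$ and a nearest point of $\partial\Omega$. After a rigid motion, they are $r\,\mathbf{e}_N$ and $0$. The set $\Omega_j=j\,\Omega$ satisfies \eqref{dualform} by scaling, and it contains the ball $B_j=B_{jr}(j\,r\,\mathbf{e}_N)$. These balls increase to $\mathbb{H}=\{x_N>0\}$.

The functions $d_{\Omega_j}$ are $1$-Lipschitz, and $d_{B_j}(x)\le d_{\Omega_j}(x)\le|x|$. Along a subsequence they converge locally uniformly in $\mathbb{H}$ to a superharmonic function $d$, with $x_N\le d\le|x|$. Then $d-x_N$ is nonnegative, superharmonic and vanishes at $\mathbf{e}_N$. Hence $d=x_N$.

For $f\ge0$ supported in $\mathbb{H}$, we have $I_s^{\Omega_j}f\ge I_s^{B_j}f\nearrow I_s^{\mathbb{H}}f$, where the superscript indicates the set. By Fatou's lemma, \eqref{dualform} holds for $\mathbb{H}$.
\vskip.2cm\noindent
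{\bf Step 2: from the half-space to the half-line.} Let $N\ge2$. The semigroup of $\mathbb{H}$ is the product of the free semigroup $P_t'$ of $\R^{N-1}$ and the Dirichlet semigroup $Q_t^+$ of $(0,\infty)$. Take $f(x)=\varphi(x'/R)\,g(x_N)$, with $\varphi,g\ge0$. Then
\[
I_s^{\mathbb{H}}f(R\,x',x_N)=\frac1{\Gamma(s/2)}\int_0^\infty t^{\frac s2-1}\,P'_{t/R^2}\varphi(x')\,Q_t^+g(x_N)\,dt.
\]
Letting $R\to\infty$ and using Fatou's lemma, we obtain \eqref{dualform} for the half-line.
\vskip.2cm\noindent
{\bf Step 3: the half-line.} Here $m_\gamma(x)=x^\gamma$, and the kernel $\mathcal{G}(x,y)$ of $I_s$ is homogeneous of degree $s-1$. By \eqref{pair},
\[
J_M:=\int_{1/M}^M\mathcal{G}(1,y)\,y^{-1/p}\,dy\ \nearrow\ \frac1{\Hc},\qquad\mbox{as }M\to\infty.
\]
Let $L>M>1$. By monotone approximation, we can use $g(y)=y^{-1/p}\,1_{(1/L,L)}(y)$ in \eqref{dualform}. For $M/L<x<L/M$, homogeneity gives $I_sg(x)\ge J_M\,x^{s-1/p}$. Thus
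\[
H^p\,J_M^p\,\log(L/M)\le\log L.
\]
Letting $L\to\infty$ and then $M\to\infty$, we find $H\le\Hc$. This completes the proof of Theorem \ref{teo:hardy}.

\section{Proof of Theorem \ref{teo:equiv}}\label{sec:equiv}

In this section $C$ denotes constants depending only on $p$. For $u\in\mathcal{C}(\Omega)$, we understand $\Ls u$ as the distribution with Fourier transform $|\xi|^s\,\widehat u$.

\subsection{The difference of the two operators}

\begin{prop}\label{prop:diff}
Let $\Omega$ be weakly mean convex, $1<p<\infty$ and $0<s<2$. If $u\in\mathcal{C}(\Omega)$ and $u/\delta_\Omega^s\in L^p(\Omega)$, then
\[
\big\|\Ls u-\As u\big\|_{L^p(\R^N)}\le C\,\left\|\frac u{\delta_\Omega^s}\right\|_{L^p(\Omega)}.
\]
\end{prop}

\begin{proof}
By Markov's inequality and \eqref{rh}, for $x\in\Omega$ we have
\[
\Prob_x(\tau\le t)\le t^{2p}\,\E_x[\tau^{-2p}]=a_{-4p}\left(\frac t{\rho_{-4p}(x)^2}\right)^{2p}\le a_{-4p}\left(\frac t{\delta_\Omega(x)^2}\right)^{2p}.
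\]
Let $r=2p/(2p-1)$, so that $r<p'$. The operator $R_t=P_t-Q_t$ has a nonnegative symmetric kernel on $\R^N\times\R^N$. For nonnegative $g\in L^{p'}(\R^N)$ and $x\in\Omega$, H\"older's inequality gives
\[
R_tg(x)=\E_x[g(X_t)\,;\,\tau\le t]\le\Prob_x(\tau\le t)^{\frac1{2p}}\,\mathcal{M}_rg(x)\le C\,\min\Big\{1,\frac t{\delta_\Omega(x)^2}\Big\}\,\mathcal{M}_rg(x).
\]
Moreover,
\[
c_s\int_0^\infty\min\Big\{1,\frac t{\delta_\Omega^2}\Big\}\,\frac{dt}{t^{1+s/2}}=\frac{\delta_\Omega^{-s}}{\Gamma(2-s/2)}\le2\,\delta_\Omega^{-s}.
\]
Set $U=c_s\int_0^\infty t^{-1-s/2}\,R_t|u|\,dt$. By the symmetry of $R_t$ and \eqref{maximal},
\[
\int_{\R^N}U\,g\,dx\le C\int_\Omega\frac{|u|}{\delta_\Omega^s}\,\mathcal{M}_rg\,dx\le C\,\left\|\frac u{\delta_\Omega^s}\right\|_{L^p(\Omega)}\|g\|_{p'}.
\]
Hence $\|U\|_p\le C\,\|u/\delta_\Omega^s\|_{L^p(\Omega)}$. We now let $\varepsilon\to0$ in
\[
c_s\int_\varepsilon^\infty\frac{u-P_tu}{t^{1+s/2}}\,dt=c_s\int_\varepsilon^\infty\frac{u-Q_tu}{t^{1+s/2}}\,dt-c_s\int_\varepsilon^\infty\frac{R_tu}{t^{1+s/2}}\,dt.
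\]
By taking Fourier transforms, we see that the left-hand side tends to $\Ls u$ as a distribution. The first term on the right tends to $\As u$ in $L^p$, by \eqref{bala}. The last term is dominated by $U$ and converges in $L^p$. This proves the claim.
\end{proof}

\subsection{Proof of inequalities \eqref{upper} and \eqref{lower}}
We combine Proposition \ref{prop:diff} with \eqref{strong} and the lower bound for $\Hc$ of Lemma \ref{lm:A1}. This gives \eqref{upper}, for every $u\in\mathcal{C}(\Omega)$.

Inequality \eqref{lower} follows by duality. Let $1/p<s<2$ and $u,g\in C_0^\infty(\Omega)$. Set $v=I_{2-s,T}\,g\in\mathcal{C}(\Omega)$, so that $(-\Delta_\Omega)^{1-s/2}v=g-Q_Tg$. Since
\[
1+\frac1{p'}-(2-s)=s-\frac1p>0,
\]
we can apply \eqref{upper} to $v$, with exponents $2-s$ and $p'$. We get
\[
\|(-\Delta)^{1-s/2}v\|_{p'}\le\frac C{s-1/p}\,\|g\|_{p'}.
\]
On the other hand,
\[
\int_\Omega\As u\;(g-Q_Tg)\,dx=\int_\Omega(-\Delta u)\,v\,dx=\int_{\R^N}\Ls u\;(-\Delta)^{1-s/2}v\,dx.
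\]
The first equality comes from the spectral theorem. The second is Plancherel's identity, applied first to mollifications of $v$. We use H\"older's inequality, let $T\to\infty$ and take the supremum over $g$. This is \eqref{lower}.

\subsection{Convex sets and small values of $s$}
Let $\Omega$ be convex and $s_0=(1+1/p)/2$. For $s\ge s_0$, inequality \eqref{lowerconvex} is contained in \eqref{lower}. So we assume $0<s\le s_0<1$. Let $u\in C_0^\infty(\Omega)$, $f=\Ls u$ and $r=(1+p)/2$. We claim that
\begin{equation}\label{pointwise}
|u(x)|\le C\,\delta_\Omega(x)^s\,\mathcal{M}_rf(x),\qquad x\in\Omega.
\end{equation}
By \eqref{maximal} and Proposition \ref{prop:diff}, this implies \eqref{lowerconvex}.

Fix $x\in\Omega$ and set $T=(2\,a_{1/2})^4\,\delta_\Omega(x)^2$. By Markov's inequality and \eqref{rh},
\[
\Prob_x(\tau>T)\le T^{-1/4}\,a_{1/2}\,\rho_{1/2}(x)^{1/2}\le\frac12.
\]
Every boundary point has a supporting hyperplane. So a Brownian motion starting from $\partial\Omega$ lies outside $\Omega$, at any given time, with probability at least $1/2$. The strong Markov property then gives
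\begin{equation}\label{outside}
\Prob_x(X_T\notin\Omega)\ge\frac14.
\end{equation}

Let $h=P_Tu$. By taking Fourier transforms, one checks that
\[
u-h=\int_0^\infty k_T(t)\,P_tf\,dt,\qquad\nabla h=\frac1{\Gamma(s/2)}\int_0^\infty t^{\frac s2-1}\,\nabla P_{T+t}f\,dt.
\]
The first formula and \eqref{kT} give
\begin{equation}\label{high}
|u-h|(x)+P_T|u-h|(x)\le6\,T^{s/2}\,\mathcal{M}_rf(x).
\end{equation}
For a unit vector $e$ we have $2\,t\,\partial_eP_tf(y)=\E_y[f(X_t)\,\langle X_t-y,e\rangle]$. H\"older's inequality shows that $|\nabla P_tf|\le C\,t^{-1/2}\,(P_t|f|^r)^{1/r}$. From the second formula and Jensen's inequality, we get
\begin{equation}\label{low}
P_T|\nabla h|(x)\le\frac{C\,\mathcal{M}_rf(x)}{\Gamma(s/2)}\int_0^\infty\frac{t^{\frac s2-1}}{\sqrt{T+t}}\,dt=\frac C{\sqrt\pi}\,\Gamma\Big(\frac{1-s}2\Big)\,T^{\frac{s-1}2}\,\mathcal{M}_rf(x).
\end{equation}
The Gamma factor is bounded, because $s\le s_0$. Since $u$ vanishes outside $\Omega$, \eqref{outside} and \eqref{pisier} yield
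\[
\frac14\,|h(x)|\le\E_x|u(X_T)-u(X_T')|\le2\,P_T|u-h|(x)+\sqrt{\pi\,T}\;P_T|\nabla h|(x).
\]
By \eqref{high} and \eqref{low}, we conclude that $|u(x)|\le|u-h|(x)+|h(x)|\le C\,T^{s/2}\,\mathcal{M}_rf(x)$. This is \eqref{pointwise}, and Theorem \ref{teo:equiv} is proved.

\section{Some consequences}\label{sec:cons}

The first consequence is the counterpart of \cite[Theorem 1.1]{BC} for Bessel potential spaces. Its constant is uniform in $s$, in the set and in the dimension.

\begin{coro}
Let $1<p<\infty$ and $0<s\le1$. For every open convex set $K\subsetneq\R^N$ and every $u\in C_0^\infty(K)$,
\[
\int_K\frac{|u|^p}{d_K^{s\,p}}\,dx\le\int_K\frac{|u|^p}{\delta_K^{s\,p}}\,dx\le C(p)\int_{\R^N}|\Ls u|^p\,dx.
\]
\end{coro}

\begin{proof}
Combine \eqref{strong}, \eqref{lowerconvex} and Lemma \ref{lm:A1}.
\end{proof}

The {\it Dirichlet Riesz transform} is the isometry $\mathcal{R}:L^2(\Omega)\to L^2(\Omega;\R^N)$ determined by $\mathcal{R}\,(-\Delta_\Omega)^{1/2}u=\nabla u$, for $u\in W_0^{1,2}(\Omega)$.

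\begin{coro}[Riesz transform]\label{coro:riesz}
Let $\Omega\subsetneq\R^N$ be weakly mean convex and $1<p<\infty$. The domain of $(-\Delta_\Omega)^{1/2}$ in $L^p(\Omega)$ is $W_0^{1,p}(\Omega)$, and on this space
\begin{equation}\label{riesz}
C(p)^{-1}\,\|(-\Delta_\Omega)^{1/2}u\|_p\le\|\nabla u\|_p\le C(p)\,\|(-\Delta_\Omega)^{1/2}u\|_p.
\end{equation}
Moreover, $\|\mathcal{R}f\|_p\le C(p)\,\|f\|_p$ for every $f\in L^2(\Omega)\cap L^p(\Omega)$.
\end{coro}

\begin{proof}
For $u\in C_0^\infty(\Omega)$, estimate \eqref{riesz} follows from \eqref{stein} and Theorem \ref{teo:equiv} with $s=1$. By Lemma \ref{lm:density}, such functions form a core for $(-\Delta_\Omega)^{1/2}$. This identifies the domain and extends \eqref{riesz} to it.

For $f\in C_0^\infty(\Omega)$, formula \eqref{inverse} gives $\mathcal{R}(f-Q_Tf)=\nabla I_{1,T}f$. We apply \eqref{riesz} to $I_{1,T}f$, let $T\to\infty$ and use Fatou's lemma. The general case follows by density.
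\end{proof}

\begin{coro}[Gradient estimate for the Dirichlet problem]
Let $\Omega\subsetneq\R^N$ be weakly mean convex and $1<p<\infty$. Let $F\in L^2(\Omega;\R^N)\cap L^p(\Omega;\R^N)$. If $u\in W_0^{1,2}(\Omega)$ is a weak solution of $\Delta u=\mathrm{div}\,F$, then
\[
\|\nabla u\|_{L^p(\Omega)}\le C(p)\,\|F\|_{L^p(\Omega)}.
\]
\end{coro}

\begin{proof}
The operator $\mathcal{R}\,\mathcal{R}^*$ is the orthogonal projection onto the closure of $\{\nabla v:v\in W_0^{1,2}(\Omega)\}$. So $\nabla u=\mathcal{R}\,\mathcal{R}^*F$, and we apply Corollary \ref{coro:riesz} with the exponents $p$ and $p'$.
\end{proof}

\appendix

\section{Some computations with the Gamma function}

We use the quantities $\Hc$, $a_\gamma$ and $\kappa$ defined in \eqref{H}, \eqref{a} and \eqref{kappa}.

\begin{lm}\label{lm:A1}
Let $1<p<\infty$, $0<s<1+1/p$ and $\sigma=s-1/p$. Then
\[
\Hc=\frac{\kappa(\sigma)}{\kappa(-1/p)}=\frac{\kappa(-1/p')}{\kappa(-1-\sigma)}\ge c\,\Big(1+\frac1p-s\Big),
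\]
for an absolute constant $c>0$.
\end{lm}

\begin{proof}
By definition,
\[
\kappa(\gamma)=2^\gamma\,\sqrt\pi\;\frac{\Gamma(1+\frac\gamma2)}{\Gamma(\frac{1-\gamma}2)}=(1-\gamma)\;2^{\gamma-1}\,\sqrt\pi\;\frac{\Gamma(1+\frac\gamma2)}{\Gamma(\frac{3-\gamma}2)}.
\]
For $|\gamma|<1$, the duplication and reflection formulas turn the first expression into $\Gamma(1+\gamma)\,\cos(\pi\gamma/2)$. This gives the first equality. The first expression also shows that $\kappa(\gamma)\,\kappa(-1-\gamma)=\pi/2$, which gives the second equality. By the second expression, $\kappa(\gamma)/(1-\gamma)$ extends to a positive continuous function on $[-1,1]$. The lower bound follows.
\end{proof}

\begin{lm}\label{lm:A2}
For $\gamma_1<\gamma_2<0$ we have
\[
\frac{\log a_{\gamma_2}}{\gamma_2}-\frac{\log a_{\gamma_1}}{\gamma_1}\le\frac{\pi^2}{16}\,(\gamma_2-\gamma_1).
\]
\end{lm}

\begin{proof}
Let $\varphi(\gamma)=\log a_\gamma$. Then $\varphi(0)=0$, and the series for $(\log\Gamma)''$ gives
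\[
\varphi''(\gamma)=\sum_{n=0}^\infty\frac1{(2\,n+1-\gamma)^2}\le\frac{\pi^2}8,\qquad\mbox{for }\gamma\le0.
\]
Hence $\varphi(\gamma)/\gamma=\int_0^1\varphi'(t\,\gamma)\,dt$ has derivative $\int_0^1t\,\varphi''(t\,\gamma)\,dt\le\pi^2/16$.
\end{proof}

\end{document}
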